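\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\def\d{\,\mathrm{d}}
\def\p{\partial}
\def\D{\mathrm{D}}
\def\E{\mathsf{E}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf Free-Boundary Ideal Compressible Magnetohydrodynamics
with Surface Tension:\\ Well-Posedness by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Trakhinin and Wang on local existence
and uniqueness for the three-dimensional free-boundary ideal compressible
magnetohydrodynamic equations with surface tension. Replacing spatial
derivatives by differences turns the nonlinear problem into an ordinary
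differential equation, whose solutions we bound uniformly in the mesh size.
The uniform bound and the uniqueness both rest on one $L^2$ inequality, which
is closed by means of the mass balance near the boundary. Neither
Nash--Moser iteration nor an existence theorem for linear boundary value
problems is used. The argument also loses fewer derivatives than the original one.
\end{abstract}

{\small
\noindent{\bf Keywords}: Free boundary problem, Compressible MHD, Surface
tension, Finite differences

\smallskip
\noindent{\bf Mathematics Subject Classification}: 35L65, 35R35, 76N10, 76W05

\tableofcontents}

\section{Introduction}

We study an inviscid, compressible, perfectly conducting liquid that fills
$\varOmega(t):=\{x\in\mathbb{R}^3:x_1>\varphi(t,x')\}$, $x':=(x_2,x_3)$, and is
bordered by vacuum. With $\frac{\mathrm d}{\mathrm dt}:=\p_t+v\cdot\nabla$,
its smooth motions obey the magnetohydrodynamic (MHD) equations
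\begin{subequations}\label{FBP}
\begin{alignat}{2}
&\frac{\mathrm dp}{\mathrm dt}+\rho a^2\nabla\cdot v=0,\qquad
\rho\frac{\mathrm dv}{\mathrm dt}-(H\cdot\nabla)H+\nabla q=0
&\qquad&\text{in }\varOmega(t),\label{FBPa}\\
&\frac{\mathrm dH}{\mathrm dt}-(H\cdot\nabla)v+H\,\nabla\cdot v=0,\qquad
\frac{\mathrm dS}{\mathrm dt}=0&&\text{in }\varOmega(t),\label{FBPb}\\
&\p_t\varphi=v\cdot N,\qquad
q=\mathfrak s\,\D_{x'}\cdot\mathfrak f(\D_{x'}\varphi)
&&\text{on }\p\varOmega(t),
\end{alignat}
\end{subequations}
with the constraints
\begin{equation}\label{constr}
\nabla\cdot H=0\ \text{ in }\varOmega(t),\qquad
H\cdot N=0\ \text{ on }\p\varOmega(t).
\end{equation}
Here $v$, $H$, $S$, and $p$ are the velocity, magnetic field, entropy, and
pressure, and $q:=p+\frac12|H|^2$. The density $\rho=\rho(p,S)$ and the sound
speed $a$ are smooth and positive as long as $\rho$ lies in a given interval
$(\rho_*,\rho^*)$ with $\rho_*>0$. The surface tension $\mathfrak s>0$ is constant,
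$\D_{x'}:=(\p_2,\p_3)$, $N:=(1,-\D_{x'}\varphi)$, and
$\mathfrak f(\xi):=\xi/\sqrt{1+|\xi|^2}$.

Without magnetic field, local well-posedness with surface tension is due to
{\sc Coutand--Shkoller} \cite{CS} and {\sc Shatah--Zeng} \cite{SZ} for
incompressible fluids, and to {\sc Coutand--Hole--Shkoller} \cite{CHS} for
compressible liquids. For compressible MHD with $\mathfrak s=0$, under the
Rayleigh--Taylor sign condition, {\sc Trakhinin--Wang} \cite{TW21} constructed
solutions and {\sc Lindblad--Zhang} \cite{LZ} proved {\it a priori} estimates
without loss of regularity.

Problem \eqref{FBP} was solved, with no sign condition, by
{\sc Trakhinin--Wang} \cite{TW22}. They estimate the linearized problem in the
anisotropic space $H^1_*$, solve it by regularization and duality, derive tame
estimates, and run a Nash--Moser iteration with modified states. The closest
later work is that of {\sc Zhang} \cite{Z} on current-vortex sheets with surface
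tension. He avoids the Nash--Moser method by solving an approximate nonlinear
problem through linearization and Picard iteration, and then proving separate
estimates that are uniform in the approximation. His analysis also covers the
incompressible limit, which we do not consider. Our aim is a direct and elementary
proof of the theorem in \cite{TW22}.

We use the formulation of \cite{TW22}. For $U:=(q,v,H,S)$, equations
\eqref{FBPa}--\eqref{FBPb} read $A_0\p_tU+\sum_{i=1}^3A_i\p_iU=0$, where
\begin{equation}\label{Ai}
A_i(U)=v_iA_0(U)+H_iQ+E_i .
\end{equation}
The symmetric matrices $A_0>0$, $Q$, $E_i$ are given by their quadratic forms at
$V=(\dot q,\dot v,\dot H,\dot S)$:
\begin{equation}\label{forms}
A_0V\cdot V=\frac{(\dot q-H\cdot\dot H)^2}{\rho a^2}+\rho|\dot v|^2+|\dot H|^2+\dot S^2,
\quad QV\cdot V=-2\dot v\cdot\dot H,\quad E_iV\cdot V=2\dot q\dot v_i .
\end{equation}
Given the initial surface $\varphi_0$, fix $\chi\in C_0^\infty(\mathbb R)$ with
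$\chi=1$ on $[-1,1]$ and $\|\chi'\|_{L^\infty}\|\varphi_0\|_{L^\infty}<1$. This
covers the normalization in \cite{TW22}. Substituting
$\varPhi:=x_1+\chi(x_1)\varphi(t,x')$ for $x_1$ moves the problem to
$\varOmega:=\{x_1>0\}$, with boundary $\varSigma:=\{x_1=0\}$:
\begin{subequations}\label{NP}
\begin{alignat}{2}
&A_0\p_tU+\widetilde A_1\p_1U+A_2\p_2U+A_3\p_3U=0
&\qquad&\text{in }[0,T]\times\varOmega,\label{NPa}\\
&\p_t\varphi=v\cdot N,\qquad q=\mathfrak s\,\D_{x'}\cdot\mathfrak f(\D_{x'}\varphi)
&&\text{on }[0,T]\times\varSigma,\label{NPb}\\
&(U,\varphi)|_{t=0}=(U_0,\varphi_0),&&
\end{alignat}
\end{subequations}
where $\widetilde A_1:=(A_1-\p_t\varPhi A_0-\p_2\varPhi A_2-\p_3\varPhi A_3)/\p_1\varPhi$.
Solutions are understood to satisfy $\rho\in(\rho_*,\rho^*)$ and $\p_1\varPhi>0$
on $[0,T]\times\overline\varOmega$.

An {\it equilibrium} is a constant state $\bar U$ such that $(\bar U,0)$
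satisfies \eqref{FBP}--\eqref{constr}, that is, $\bar q=\bar v_1=\bar H_1=0$.
Equation \eqref{NPa} and the first condition in \eqref{NPb} formally determine
$(U_{(j)},\varphi_{(j)}):=\p_t^j(U-\bar U,\varphi)|_{t=0}$ from the data. The data
are {\it compatible up to order $m$} if these functions satisfy the second
condition in \eqref{NPb}, differentiated $j$ times in $t$, for $j=0,\dots,m$.

\begin{theorem}\label{thm:main}
Let $m\ge16$ be an integer and let $\bar U$ be an equilibrium with
$\rho(\bar U)\in(\rho_*,\rho^*)$. Assume that
$(U_0-\bar U,\varphi_0)\in H^{m+3/2}(\varOmega)\times H^{m+2}(\mathbb R^2)$, that
$\rho_*<\inf\rho(U_0)\le\sup\rho(U_0)<\rho^*$, and that the data satisfy
\eqref{constr} in the original variables and are compatible up to order $m$.
Then for some $T>0$ problem \eqref{NP} has a solution with
\[
U-\bar U\in H^{\lfloor(m-2)/2\rfloor}([0,T]\times\varOmega),\qquad
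(\varphi,\D_{x'}\varphi)\in H^{m-2}([0,T]\times\mathbb R^2).
\]
It is the only solution with
$(U-\bar U,\varphi)\in H^5([0,T]\times\varOmega)\times H^5([0,T]\times\mathbb R^2)$.
\end{theorem}

This contains \cite[Theorem 1.1]{TW22}, which assumes $m\ge20$ and has $m-9$ in
place of $m-2$. The constraint $\nabla\cdot H=0$ plays no role in the proof.
It is propagated by the flow \cite[Appendix A]{T09} and serves only to return
to the conservation laws.

The proof has three ingredients. The first is an $L^2$ estimate for the
linearized operator. In the absence of a sign condition, the energy identity
controls the gradient of the surface perturbation $\psi$, but contains a multiple
of $\psi^2$ of unknown sign. This is what leads to the space $H^1_*$ in \cite{TW22}.
We control $\psi$ by integrating the continuity equation across a thin layer
next to the boundary, and the estimate then closes in $L^2$.

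The second is to take $w=v\cdot N$ and $h=H\cdot N$ as unknowns of the
{\it nonlinear} problem. The relations $w=\p_t\varphi$ and $h=0$ on $\varSigma$,
which determine the boundary matrix, become linear. They can be differentiated
without commutators, and they survive discretization.

The third is a difference scheme in space, staggered in $(q,w)$, for which the
$L^2$ estimate holds uniformly in the mesh size. The scheme is an ordinary
differential equation in a Banach space, so no linear boundary value problem
has to be solved.

Several of the tools are classical. Existence proofs by finite differences for
symmetric hyperbolic systems go back to {\sc Friedrichs} \cite{F}; see \cite{GKO}
for summation by parts, and {\sc Luo--Zhang} \cite{LuZ} for a recent construction
of compressible liquids, with $H=0$ and $\mathfrak s=0$, by discretization in time.
We use the good unknown of {\sc Alinhac} \cite{A}, a grid version of the
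anisotropic norms of {\sc Chen} \cite{C}, and the usual treatment of normal
derivatives at a characteristic boundary ({\sc Gu\`es} \cite{G}, {\sc Secchi} \cite{S}).
Normal components serve as unknowns for linearized problems in
\cite{T09,TW22}, and approximate solutions are used there and in \cite{M}.
The only results we take for granted are standard facts about Sobolev spaces,
Gr\"onwall's inequality, and the theorems of Picard--Lindel\"of and Arzel\`a--Ascoli.

Section \ref{sec:linear} contains the $L^2$ estimate. In Section \ref{sec:proof}
we set up the scheme, bound its solutions, and deduce Theorem \ref{thm:main}.

\section{Energy Estimate for the Linearized Problem}\label{sec:linear}

\subsection{Main Theorem for the Linearized Problem}

We treat the discrete problem ($\eps>0$) and the continuous one ($\eps=0$) together.

\medskip
\noindent{\bf $\bullet$ Notation.}
\begin{itemize}
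\item[(i)] For $0<\eps<1$ let $\varOmega_\eps:=\{0,\eps,2\eps,\dots\}\times\mathbb R^2$,
with scalar product $(u,\tilde u):=\eps\sum_{x_1}\int u\cdot\tilde u\d x'$ and norm
$\|\cdot\|$. The norm of $L^2(\mathbb R^2)$ is $\|\cdot\|_\varSigma$, and $u|_c$ is the
value of $u$ at $x_1=c$.

\item[(ii)] We put $\tau u(x):=u(x_1+\eps,x')$, $\p_1^+:=(\tau-1)/\eps$, and
$\p_1^-:=\tau^{-1}\p_1^+$. For $j=1,2,3$, $\delta_j$ is the central difference
\[
\delta_ju:=\frac{u(\dots,x_j+\eps,\dots)-u(\dots,x_j-\eps,\dots)}{2\eps},
\]
except that $\delta_1u|_0:=\p_1^+u|_0$. Further, $\delta_0:=\p_0:=\p_t$ and
$\delta':=(\delta_2,\delta_3)$.

\item[(iii)] An unknown $V:\varOmega_\eps\to\mathbb R^8$ carries one additional value
$V_1|_{-\eps}$, which will be fixed by a boundary condition. We set
$\E V:=(\p_1^+V_2,\,\p_1^-V_1,\,0,\dots,0)$.

\item[(iv)] For $\eps=0$ we let $\varOmega_0:=\overline\varOmega$, and read sums in
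$x_1$ as integrals and differences as derivatives. Then $\E=E_1\p_1$, and
$V_1|_{-\eps}$ is the trace of $V_1$.
\end{itemize}

For $T\le1$, consider the problem
\begin{subequations}\label{LP}
\begin{align}
&\sum_{j=0}^3B_j\big(\delta_jV+\Gamma\delta_j(\chi\delta'\psi)\big)+\E V
-\chi\,\p_t\psi\,B_0r=F\quad\text{in }[0,T]\times\varOmega_\eps,\label{LPa}\\
&V_2|_0=\p_t\psi,\qquad V_1|_{-\eps}=\delta'\cdot(\bm a\,\delta'\psi+G)+g,\label{LPb}
\end{align}
\end{subequations}
where $\psi,\bm a,G,g$ depend only on $(t,x')$. The $8\times8$ matrices $B_j$ and the
$2\times2$ matrix $\bm a$ are symmetric, $\Gamma$ is an $8\times2$ matrix with zero
first row, and $r$ is a vector. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
B_j,\ \Gamma,\ r,\ \bm a\ \text{ are bounded by $K$ and $K$-Lipschitz in }(t,x),\\
B_0\ge K^{-1},\qquad\bm a\ge K^{-1},\qquad B_1|_0=0 .
\end{gathered}
\end{equation}
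Solutions are taken with $V,\psi,\delta'\psi\in C^1([0,T];L^2)$ and, if $\eps=0$,
with $V,\delta'\psi\in C([0,T];H^1)$.

\begin{theorem}\label{thm:linear}
There is $\eps_0(K)>0$ with the following property. If $0\le\eps\le\eps_0(K)$ and
\eqref{LP}--\eqref{hyp} hold, then
$\mathfrak e:=\|V\|^2+\|\psi\|_\varSigma^2+\|\delta'\psi\|_\varSigma^2$ satisfies
$\mathfrak e(t)\le C(K)\mathcal R(t)$ on $[0,T]$, where
\[
\mathcal R(t):=\mathfrak e(0)+\|(G,g)(0)\|_\varSigma^2
+\|(G,g)\|_{H^1([0,t]\times\mathbb R^2)}^2+\int_0^t\big(\mathfrak e+\|F\|^2\big).
\]
\end{theorem}

\subsection{Summation by Parts}

For $j=2,3$, the operator $\delta_j$ is skew-adjoint, and $\delta_ju$ is an average of
translates of $\p_ju$. Its commutator with a $K$-Lipschitz matrix $B$ has norm at most
$K$ on $L^2(\mathbb R^2)$. For symmetric $B$ it follows that
\begin{equation}\label{sbp0}
\Big|\int B\delta_ju\cdot u\d x'\Big|
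=\frac12\Big|\int[\delta_j,B]u\cdot u\d x'\Big|\le K\|u\|_\varSigma^2,\qquad j=2,3 .
\end{equation}
In the normal direction we also need the weight $\sigma:=\min\{x_1+\eps,1\}$.
It satisfies $\sigma\le\tau\sigma\le2\sigma$, and \eqref{hyp} gives $|B_1|\le K\sigma$.

\begin{lemma}\label{lem:sbp}
Under \eqref{hyp} we have, for integers $\nu$,
\begin{alignat}{2}
|(\sigma^{2\nu}B_j\delta_jY,Y)|&\le C(K,\nu)\|\sigma^\nu Y\|^2
&\quad&\text{for }\nu\ge0,\ j=1,2,3,\label{sbp1}\\
(\E Y,Y)&=-\int Y_1|_{-\eps}\,Y_2|_0\d x',&&\label{sbp2}\\
|(\sigma^{2\nu}\E Y,Y)|&\le2\nu\,\|\sigma^{\nu-1}\tau^{-1}Y_1\|\,\|\sigma^{\nu-1}Y_2\|
&&\text{for }\nu\ge1.\label{sbp3}
\end{alignat}
\end{lemma}

\begin{proof}
For $\eps=0$, integrate by parts. Let $\eps>0$. For $j=2,3$, \eqref{sbp1} follows from
\eqref{sbp0}. The matrix $B:=\sigma^{2\nu}B_1$ vanishes at $x_1=0$, so
$(B\delta_1Y,Y)=-\frac12((\p_1^+B)Y,\tau Y)$. Since $|B_1|\le K\sigma$, we have
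$|\p_1^+B|\le C(K,\nu)\sigma^{2\nu}$, which settles $j=1$. Finally,
\[
\E Y\cdot Y=\p_1^+\big(Y_2\,\tau^{-1}Y_1\big).
\]
Summing gives \eqref{sbp2}. Summing by parts against $\sigma^{2\nu}$ gives \eqref{sbp3},
because $\sigma|_{-\eps}=0$ and $0\le\p_1^-(\sigma^{2\nu})\le2\nu\sigma^{2\nu-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

In this proof $\lesssim$ and $O(\cdot)$ involve constants depending on $K$.

\medskip
\noindent{\bf $\bullet$ The good unknown.}\quad
Put $\zeta:=\delta'\psi$ and
\[
Y:=V+\chi(\Gamma\zeta-r\psi),\qquad Y_1|_{-\eps}:=V_1|_{-\eps}-r_1|_0\,\psi .
\]
Then $\|Y\|^2+\|\psi\|_\varSigma^2+\|\zeta\|_\varSigma^2$ is comparable to $\mathfrak e$.
Apply $\sum B_j\delta_j+\E$ to $Y$. The terms containing $V$, $\delta_j\zeta$, or
$\p_t\psi$ are those in \eqref{LPa}. All other terms have bounded support in $x_1$
and are bounded multiples of $\psi$, $\zeta$, or their translates. Hence
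\begin{equation}\label{Yeq}
\sum_{j=0}^3B_j\delta_jY+\E Y=\widetilde F,\qquad
\|\widetilde F\|^2\lesssim\|F\|^2+\mathfrak e .
\end{equation}
With $\gamma$ the second row of $\Gamma$, and all coefficients taken at $x_1=0$,
\begin{equation}\label{Ybc}
Y_2|_0=\p_t\psi+\gamma\cdot\zeta-r_2\psi,\qquad
Y_1|_{-\eps}=\delta'\cdot(\bm a\zeta+G)+g-r_1\psi .
\end{equation}

\noindent{\bf $\bullet$ Estimate of $Y$ and $\zeta$.}\quad
By \eqref{sbp2} and \eqref{Ybc},
\begin{align*}
(\E Y,Y)={}&\frac{\mathrm d}{\mathrm dt}\int\Big(\frac12\bm a\zeta\cdot\zeta+G\cdot\zeta
-g\psi+\frac12r_1\psi^2\Big)\d x'+\int\bm a\zeta\cdot\delta'(\gamma\cdot\zeta)\d x'\\
&+O\big(\mathfrak e+\|(G,g)\|_\varSigma^2+\|\p_t(G,g)\|_\varSigma^2+\|\D_{x'}G\|_\varSigma^2\big).
\end{align*}
Since $\delta_i\zeta_j=\delta_j\zeta_i$, the second integral equals
$\sum_{j=2,3}\int\gamma_j\bm a\,\delta_j\zeta\cdot\zeta\d x'+O(\mathfrak e)$, which is
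$O(\mathfrak e)$ by \eqref{sbp0}. Take the scalar product of \eqref{Yeq} with $Y$, use
\eqref{sbp1}, and integrate in time. As $\|(G,g)(t)\|_\varSigma^2\le\mathcal R(t)$, we get
\begin{equation}\label{en1}
\|Y(t)\|^2+\|\zeta(t)\|_\varSigma^2\lesssim\|\psi(t)\|_\varSigma^2+\mathcal R(t).
\end{equation}

\noindent{\bf $\bullet$ Estimate of $\psi$.}\quad
Let $0<\ell<1$ and $\eps\le\ell$. Put $\theta:=(1-x_1/\ell)_+$ and
$\Lambda u:=\eps\sum_{x_1}\theta u$, so that $\|\Lambda u\|_\varSigma^2\le2\ell\|u\|^2$.
Apply $\Lambda$ to the first row of \eqref{Yeq}, which is the continuity equation.
Summation by parts gives
\[
\Lambda\p_1^+Y_2=-Y_2|_0-\eps\sum_{x_1}(\p_1^+\theta)\,\tau Y_2,\qquad
\|\Lambda(B_1\delta_1Y)\|_\varSigma\le C(K,\ell)\|Y\|,
\]
the latter because $B_1|_0=0$. For $j=0,2,3$ we commute $\delta_j$ with $B_j$ and
set $\mu_j:=\Lambda(B_jY)_1$. Inserting the value of $Y_2|_0$ from \eqref{Ybc}, we obtain
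\[
\p_t(\psi-\mu_0)=\delta_2\mu_2+\delta_3\mu_3+\eta,\qquad
\|\eta\|_\varSigma^2\le C(K,\ell)\big(\mathfrak e+\|F\|^2\big).
\]
Integrate over $[0,t]$, multiply by $\psi(t)$, and move $\delta_2,\delta_3$ onto $\psi(t)$:
\[
\|\psi(t)\|_\varSigma^2\le\|\psi(t)\|_\varSigma\Big(\|\mu_0(t)\|_\varSigma
+\|(\psi-\mu_0)(0)\|_\varSigma+\int_0^t\|\eta\|_\varSigma\Big)
+\|\zeta(t)\|_\varSigma\int_0^t\|(\mu_2,\mu_3)\|_\varSigma .
\]
Since $\|\mu_j\|_\varSigma^2\lesssim\ell\|Y\|^2$, Young's inequality yields
\[
\|\psi(t)\|_\varSigma^2\le C(K)\,\ell\,\big(\|Y(t)\|^2+\|\zeta(t)\|_\varSigma^2\big)
+C(K,\ell)\mathcal R(t).
\]
For small $\ell=\ell(K)$, this and \eqref{en1} prove the theorem, with $\eps_0(K):=\ell$.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $k:=m-2\ge14$.

\subsection{Reducing the Nonlinear Problem}

Write $v':=(v_2,v_3)$ and $H':=(H_2,H_3)$, and let $\bm e_1,\dots,\bm e_8$ be the standard
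basis of $\mathbb R^8$. With $\xi:=\chi\D_{x'}\varphi$, our unknown is
\[
W:=(q,w,v',h,H',S),\qquad w:=v_1-v'\cdot\xi,\qquad h:=H_1-H'\cdot\xi .
\]
Define $\Gamma(W)\zeta:=(v'\cdot\zeta)\bm e_2+(H'\cdot\zeta)\bm e_5$. Then
$U=W+\Gamma(W)\xi=:J(\xi)W$, and
\[
\p_jU=J\big(\p_jW+\Gamma\p_j\xi\big),\qquad
J^{\mathsf T}(E_1-\xi_2E_2-\xi_3E_3)J=E_1 .
\]
For $\eps\ge0$ we now put, in agreement with the above when $\eps=0$,
\[
\xi:=\chi\delta'\varphi,\qquad
z:=(W,\ \xi,\ \chi'\delta'\varphi,\ \chi'\varphi,\ \chi\p_t\varphi),\qquad
X_j:=\delta_jW+\Gamma(W)\delta_j\xi .
\]
The equilibrium value of $z$ is $\bar z:=(\bar U,0,0,0,0)$. We call a value of $z$
{\it admissible} if $\rho(JW)\in(\rho_*,\rho^*)$ and $1+\chi'\varphi>0$. On the open set
of admissible values we have the smooth functions
\begin{equation}\label{Bdef}
\begin{gathered}
B_j(z):=(1+\chi'\varphi)J^{\mathsf T}A_jJ\quad(j=0,2,3),\\
B_1(z):=J^{\mathsf T}\big((w-\chi\p_t\varphi)A_0+hQ\big)J,\qquad
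b(z):=(v'\cdot\chi'\delta'\varphi)\,\bm e_1,
\end{gathered}
\end{equation}
where $A_j=A_j(JW)$. Set
\[
\mathcal P_\eps(W,\varphi):=B_0^{-1}\Big(\sum_{j=0}^3B_jX_j+\E W+b\Big),\qquad
\mathcal Q_\eps(W,\varphi):=q|_{-\eps}-\mathfrak s\,\delta'\cdot\mathfrak f(\delta'\varphi).
\]
By \eqref{Ai}, multiplying the left side of \eqref{NPa} by $\p_1\varPhi\,J^{\mathsf T}$
gives $B_0\mathcal P_0$. Hence \eqref{NPa}--\eqref{NPb} are equivalent to
\begin{equation}\label{NP2}
\mathcal P_0(W,\varphi)=0,\qquad\mathcal Q_0(W,\varphi)=0,\qquad\p_t\varphi=w|_0 .
\end{equation}
To have $B_1|_0=0$ we also need $h|_0=0$. The next identity propagates this
constraint, with or without discretization.

\begin{lemma}\label{lem:h}
For $\eps\ge0$ we have, at $x_1=0$,
\[
(\mathcal P_\eps)_5=\p_th+v'\cdot\delta'h-H'\cdot\delta'(w-\p_t\varphi)
+c_1h+c_2(w-\p_t\varphi),
\]
where $c_1,c_2$ are smooth functions of $z$, $X_0,\dots,X_3$, and $\mathcal P_\eps$.
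\end{lemma}

\begin{proof}
We work at $x_1=0$, modulo multiples of $h$ and $w-\p_t\varphi$. Let
$n\in\mathbb R^8$ have magnetic part $(1,-\xi)$ and all other entries zero. By
\eqref{forms}, every $X\in\mathbb R^8$ satisfies
\[
n\cdot A_0JX\equiv X\cdot\bm e_5,\qquad n\cdot QJX=-X\cdot\bm e_2,\qquad n\cdot E_iJX=0 .
\]
Take the scalar product of $B_0\mathcal P_\eps=\sum B_jX_j+\E W+b$ with $J^{-1}n$.
The first two entries of $J^{-1}n$ vanish, so $\E W+b$ drops out, and $B_1\equiv0$. Thus
\begin{align*}
(\mathcal P_\eps)_5&\equiv X_0\cdot\bm e_5+\sum_{j=2,3}X_j\cdot(v_j\bm e_5-H_j\bm e_2)\\
&=\p_th+H'\cdot\delta'\p_t\varphi+v'\cdot\delta'h-H'\cdot\delta'w
+\sum_{i,j=2,3}(v_jH_i-H_jv_i)\,\delta_j\delta_i\varphi .
\end{align*}
The last sum is zero by antisymmetry.
\end{proof}

The compatibility conditions enter only through the following lemma.

\begin{lemma}\label{lem:app}
There are $W^a\in\bar U+H^{k+3}(\mathbb R^4)$ and $\varphi^a\in H^{k+4}(\mathbb R^3)$
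that take the prescribed initial values and satisfy
\begin{gather}
w^a|_0=\p_t\varphi^a,\qquad h^a|_0=0,\label{app1}\\
\p_t^j\mathcal P_0(W^a,\varphi^a)=0,\qquad\p_t^j\mathcal Q_0(W^a,\varphi^a)=0
\qquad\text{for }t=0,\ x_1\ge0,\ j\le k-1.\label{app2}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $H^{s-i}\cdot H^{s-l}\subset H^{s-i-l}$ in dimension $n$ if $s>n/2$,
$i,l\ge0$, and $i+l\le s$. Apply this with $s=m+1$ to the first condition in
\eqref{NPb}, and with $s=m+\frac12$ to \eqref{NPa}. By induction and the trace theorem,
$U_{(j)}\in H^{m+3/2-j}(\varOmega)$ and $\varphi_{(j)}\in H^{m+2-j}(\mathbb R^2)$ for $j\le m$.
Extend the $U_{(j)}$ to $\mathbb R^3$. The map $u\mapsto(\p_t^ju|_{t=0})_{j\le m}$ sends
$H^{m+2}(\mathbb R^{1+n})$ onto $\prod_{j\le m}H^{m+3/2-j}(\mathbb R^n)$
\cite[Chapter 1]{LM}. So there is a pair $(U-\bar U,\varphi^a)\in H^{m+2}$ with these
time derivatives at $t=0$. Let $W\in\bar U+H^{m+1}(\mathbb R^4)$ correspond to $(U,\varphi^a)$.

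By construction and compatibility, the time derivatives of order at most $k$ of
$\mathcal P_0(W,\varphi^a)$, $\mathcal Q_0(W,\varphi^a)$, and $w|_0-\p_t\varphi^a$ vanish
at $t=0$. Since $h|_0=0$ initially, Lemma \ref{lem:h} shows inductively that the same
is true of $h|_0$. The traces $w|_0$ and $h|_0$ lie in $H^{m+1}(\mathbb R^3)$, because
$U|_0-\bar U$ and $\D_{x'}\varphi^a$ do. Therefore
\[
W^a:=W-\chi\,(w|_0-\p_t\varphi^a)\,\bm e_2-\chi\,h|_0\,\bm e_5
\]
has all the required properties.
\end{proof}

\subsection{The Difference Scheme}

Fix $T_1\in(0,1]$ so small that, for all small $\eps\ge0$, the function $z$ built from
$(W^a,\varphi^a)$ maps $[0,T_1]\times\overline\varOmega$ into one compact set
$\mathcal K_0$ of admissible values. From now on $\eps>0$ is small, and $C_0$ denotes
constants that depend only on the data. Let
\[
f:=(\mathcal P_\eps-\mathcal P_0)(W^a,\varphi^a),\qquad
g:=(\mathcal Q_\eps-\mathcal Q_0)(W^a,\varphi^a)
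\]
be the truncation errors. We may define $f$ for all $x_1\ge0$ by using the central
$\delta_1$ throughout; by \eqref{app1}, this does not affect its value at $x_1=0$. Then
$f$ and $g$ are bounded in $H^{k+2}([0,T_1]\times\varOmega)$ and
$H^{k+2}([0,T_1]\times\mathbb R^2)$, independently of $\eps$, and tend to zero uniformly
as $\eps\to0$. Moreover, $f_5|_0=0$ by Lemma \ref{lem:h} and \eqref{app1}.

The scheme is the following problem on $\varOmega_\eps$:
\begin{equation}\label{scheme}
\mathcal P_\eps(W,\varphi)=f,\qquad\mathcal Q_\eps(W,\varphi)=g,\qquad
\p_t\varphi=w|_0,\qquad(W,\varphi)|_{t=0}=(W^a,\varphi^a)|_{t=0}.
\end{equation}
Put $\mathcal X^s:=\ell^2(H^s(\mathbb R^2))\times H^s(\mathbb R^2)$, where $\ell^2$ refers
to the nodes $x_1\ge0$.

\begin{lemma}\label{lem:ode}
Problem \eqref{scheme} has a local solution $u=(W-\bar U,\varphi)$ with
$u,\p_tu\in\bigcap_{j\le k}C^j_t(\mathcal X^{k-j})$. It can be continued within $[0,T_1]$
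as long as $u$ is bounded in $\mathcal X^k$ and $z$ stays in a compact set of admissible
values. Moreover, $B_1|_0=0$, and
\begin{equation}\label{jets}
\p_t^j(W,\varphi)=\p_t^j(W^a,\varphi^a)\qquad\text{for }t=0,\ j\le k .
\end{equation}
\end{lemma}

\begin{proof}
Use the second and third equations to eliminate $q|_{-\eps}$ and $\p_t\varphi$ from the
first. Differences and evaluation at a node are bounded operators, and
$H^k(\mathbb R^2)$ is an algebra. So \eqref{scheme} is an equation
$\p_tu=\mathcal F(t,u)$ on an open subset of $\mathcal X^k$, with $\mathcal F$ continuous
and locally Lipschitz in $u$. Under the conditions stated for continuation,
$\mathcal F$ stays bounded. The Picard--Lindel\"of theorem gives existence and continuation.
If $u\in\bigcap_{j\le n}C^j_t(\mathcal X^{k-j})$ with $n\le k$, then the chain and product
rules put $\p_tu=\mathcal F(t,u)$ in the same space. The regularity follows by induction on $n$.

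By Lemma \ref{lem:h}, $h|_0$ solves the linear ordinary differential equation
$\p_th+v'\cdot\delta'h+c_1h=0$ in $L^2(\mathbb R^2)$ with zero data. Hence $h|_0=0$, and
$B_1|_0=0$ by \eqref{Bdef}. Finally, $(W^a,\varphi^a)$ solves \eqref{scheme} up to the
additional sources $\mathcal P_0(W^a,\varphi^a)$ and $\mathcal Q_0(W^a,\varphi^a)$, so
\eqref{app2} implies \eqref{jets}.
\end{proof}

\subsection{Uniform High-Order Estimates}

For $\alpha\in\mathbb N^4$ let
\[
\D^\alpha:=\p_t^{\alpha_0}(\p_1^+)^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3},\qquad
\langle\alpha\rangle:=|\alpha|+\alpha_1,
\]
and let $\iota_0,\dots,\iota_3$ be the unit multi-indices. At each time we use the norms
\[
\|u\|_{s,*}^2:=\sum_{|\alpha|\le s}\big\|\sigma^{(\langle\alpha\rangle-s)_+}\D^\alpha u\big\|^2 ,
\]
in which a normal difference counts twice unless it comes with a factor $\sigma$.
The following lemma is all we need to estimate products.

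\begin{lemma}\label{lem:calc}
{\rm(a)} If $|\beta|\le k-3$, then
$\|\sigma^{(\langle\beta\rangle+4-k)_+}\D^\beta u\|_{L^\infty}\le C\|u\|_{k,*}$, with $C$
independent of $\eps$.

{\rm(b)} Let $\beta^1,\dots,\beta^n$ be multi-indices with $|\beta^i|\le|\beta^1|$ and
$\sum_i|\beta^i|\le k+1$. Let $d\in\{0,1,2\}$ satisfy $d\le\sum_{i\ge2}\langle\beta^i\rangle$.
Then $|\beta^i|\le k-3$ for $i\ge2$, and
\[
\big(\langle\beta^1\rangle-k\big)_++\sum_{i\ge2}\big(\langle\beta^i\rangle+4-k\big)_+
\le\Big(\sum_{i\ge1}\langle\beta^i\rangle-k-d\Big)_+ .
\]
\end{lemma}

\begin{proof}
(a) Telescope in $x_1$ and use $H^2(\mathbb R^2)\subset L^\infty$. This bounds
$|\D^\beta u(x)|$ by the $L^2$ norms, over the nodes $\ge x_1$, of the functions
$\D^{\beta+\alpha}u$ with $\alpha_0=0$, $\alpha_1\le1$, $\alpha_2+\alpha_3\le2$.
It remains to note that $|\alpha|\le3$, $\langle\alpha\rangle\le4$, and $\sigma$ is nondecreasing.

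(b) For $i\ge2$ we have $|\beta^i|\le(k+1)/2\le k-3$. If the sum on the left is zero,
the inequality is clear. Otherwise that sum is at most
$\sum_{i\ge2}\langle\beta^i\rangle+4-k$, and $2|\beta^1|\ge\langle\beta^i\rangle\ge k-3\ge11$
for some $i\ge2$. Hence $\langle\beta^1\rangle\ge6$ and
$(\langle\beta^1\rangle-k)_+\le\langle\beta^1\rangle-6$. Add the two bounds.
\end{proof}

Fix a compact neighborhood $\mathcal K$ of $\mathcal K_0$ consisting of admissible values,
and define
\[
\mathcal I(t):=\|W-\bar U\|_{k,*}^2
+\sum_{|\alpha|\le k,\ \alpha_1=0}\|\D^\alpha(\varphi,\delta'\varphi)\|_\varSigma^2 .
\]

\begin{proposition}\label{pro:uniform}
There are $M,T>0$ such that, for all small $\eps>0$, the solution of \eqref{scheme}
exists on $[0,T]$ and satisfies $\mathcal I\le M$ and $z\in\mathcal K$ there.
\end{proposition}

\begin{proof}
Restriction to a fixed time and to the grid costs at most two derivatives:
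$\|\D^\alpha u(t)\|\le C_0\|u\|_{H^{|\alpha|+2}([0,T_1]\times\varOmega)}$. Hence
$\|f(t)\|_{k,*}\le C_0$, and $\mathcal I(0)\le C_0$ by \eqref{jets}. Suppose that
$\mathcal I\le M$ on $[0,t_*]$. We shall show that, if $t_*\le T(M)$, then
\begin{equation}\label{goal}
\mathcal I(t)\le C_0+C(M)\,t\qquad\text{on }[0,t_*],
\end{equation}
where $T(M)>0$ and $C(M)$ do not depend on $\eps$, and $C_0$ depends on neither $\eps$ nor $M$.

By Lemma \ref{lem:calc}(a) and $H^2(\mathbb R^2)\subset L^\infty$,
\begin{alignat}{2}
\big\|\sigma^{(\langle\beta\rangle-k)_+}\D^\beta(z-\bar z)\big\|&\le C(M)
&\quad&\text{for }|\beta|\le k,\label{z2}\\
\big\|\sigma^{(\langle\beta\rangle+4-k)_+}\D^\beta z\big\|_{L^\infty}&\le C(M)
&&\text{for }|\beta|\le k-3,\label{zinf}
\end{alignat}
with {\it one exception}: \eqref{z2} is not available for the component
$\chi\p_t\varphi$ when $\beta_1=0$ and $|\beta|=k$. The function $f$ obeys both bounds.

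By \eqref{zinf}, $|\p_t\D^\beta z|\le C(M)$ for $|\beta|\le2$. We can therefore choose
$T(M)<T_1$ so that $z\in\mathcal K$ and $|\D^\beta z|\le C_0$ for $|\beta|\le2$ on $[0,t_*]$.
Consequently $B_j(z)$, $\Gamma(W)$, and
\[
r:=\frac{X_1}{1+\chi'\varphi},\qquad
\bm a:=\mathfrak s\,\mathfrak f'(\delta'\varphi)\ge\mathfrak s\,(1+|\delta'\varphi|^2)^{-3/2}
\]
satisfy \eqref{hyp} with $K$ independent of $M$ and $\eps$. We take $\eps\le\eps_0(K)$.

\medskip
\noindent{\bf $\bullet$ The differentiated equations.}\quad
Let $|\alpha|\le k$, $V:=\D^\alpha(W-\bar U)$, and $\nu:=(\langle\alpha\rangle-k)_+$.
Put $r_\alpha:=r$ if $\alpha_1=0$ and $|\alpha|=k$, and $r_\alpha:=0$ otherwise. We claim that
\begin{equation}\label{Veq}
\sum_{j=0}^3B_j\big(\delta_jV+\Gamma\delta_j\D^\alpha\xi\big)+\E V
-\chi\,(\p_t\D^\alpha\varphi)\,B_0r_\alpha=F_\alpha,\qquad\|\sigma^\nu F_\alpha\|\le C(M).
\end{equation}
Write $B_jX_j=\bm B_j(z)\delta_jy$, where $y:=(W,\xi)$ and $\bm B_j:=(B_j,B_j\Gamma)$. We
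apply $\D^\alpha$, which commutes with $\E$, to $\sum\bm B_j\delta_jy+\E W=B_0f-b$.
The Leibniz rule gives
\begin{equation}\label{leib}
\D^\alpha(\bm B_j\delta_jy)-\bm B_j\delta_j\D^\alpha y
=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\,\D^\beta\bm B_j\;\tau^{\beta_1}\delta_j\D^{\alpha-\beta}y .
\end{equation}
The convention for $\delta_1$ at $x_1=0$ does no harm here: terms with $\beta_1>0$ do not
involve it, and $\D^\beta\bm B_1|_0=0$ if $\beta_1=0$.

For a smooth function $A$, cut off outside a neighborhood of $\mathcal K$, we have
\[
\p_1^+A(z)=\int_0^1A'\big(z+s(\tau z-z)\big)\d s\ \p_1^+z .
\]
So $\D^\beta A(z)$ is a sum of products of translates of derivatives of $z$, with
bounded coefficients and with multi-indices adding up to $\beta$. The last factor in
\eqref{leib} is an average of translates of $\D^{\alpha-\beta+\iota_j}y$. Since
$\sigma\le\tau\sigma\le2\sigma$, these translates also obey \eqref{z2}--\eqref{zinf}.
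In each product we apply \eqref{z2} to a factor of highest order and \eqref{zinf} to
the others. Lemma \ref{lem:calc}(b) shows that the weight $\sigma^\nu$ suffices in the
following cases.
\begin{itemize}
\item In $\D^\alpha(B_0f-b)$ the numbers $\langle\cdot\rangle$ add up to
$\langle\alpha\rangle$. Take $d=0$.
\item In \eqref{leib} with $j\ne1$ they add up to $\langle\alpha\rangle+1$, and there are
at least two differentiated factors. Take $d=1$.
\item In \eqref{leib} with $j=1$ and $\langle\beta\rangle\ge2$ they add up to
$\langle\alpha\rangle+2$. The last factor contributes at least $2$, and so do the other
factors together. Take $d=2$.
\end{itemize}
Two kinds of terms are left. If $j=1$ and $\langle\beta\rangle=1$, then $\D^\beta\bm B_1$
is bounded, Lipschitz, and zero at $x_1=0$, so $|\D^\beta\bm B_1|\le C(M)\sigma$. This
supplies the one extra power of $\sigma$ that \eqref{z2} requires for
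$\D^{\alpha-\beta+\iota_1}y$. Finally, only $\bm B_1$ depends on $\chi\p_t\varphi$, so the
exception to \eqref{z2} occurs only for $j=1$, $\beta=\alpha$, $\alpha_1=0$, $|\alpha|=k$.
By \eqref{Bdef} the term in question is
$-\chi(\p_t\D^\alpha\varphi)J^{\mathsf T}A_0JX_1=-\chi(\p_t\D^\alpha\varphi)B_0r$, which we have
kept on the left of \eqref{Veq}. The claim is proved.

For $|\alpha|\le k-1$, solve \eqref{Veq} for $\E V=\D^\alpha\E W$. Using \eqref{z2} and
$|\bm B_1|\le C_0\sigma$, we obtain
\begin{equation}\label{normal}
\|\E W\|_{k-1,*}\le C(M).
\end{equation}

\noindent{\bf $\bullet$ Case $\alpha_1=0$.}\quad
Here $\nu=0$. With $\psi:=\D^\alpha\varphi$, the pair $(V,\psi)$ solves \eqref{LP} with
$r_\alpha$, $F_\alpha$, $\D^\alpha g$ in place of $r$, $F$, $g$, and with
\[
G:=\mathfrak s\,\D^\alpha\mathfrak f(\delta'\varphi)-\bm a\,\D^\alpha\delta'\varphi .
\]
By the chain rule, $G$ involves only derivatives of $\delta'\varphi$ of order at most
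$k-1$. In each term of $G$, $\p_tG$, or $\D_{x'}G$, every factor thus has order at most
$k$, and all factors but one have order at most $(k+1)/2$ and are bounded. Hence
$\|(G,\p_tG,\D_{x'}G)\|_\varSigma\le C(M)$, and likewise $\|G(0)\|_\varSigma\le C_0$.
Theorem \ref{thm:linear} gives
\begin{equation}\label{case1}
\|V(t)\|^2+\|(\psi,\delta'\psi)(t)\|_\varSigma^2\le C_0+C(M)t .
\end{equation}

In the two remaining cases $\alpha_1>0$. Then at least one difference in
$\D^\alpha\xi$ falls on $\chi$, so $\|\delta_j\D^\alpha\xi\|\le C(M)$. From \eqref{Veq} and
the definition of $\E$,
\begin{equation}\label{Veq2}
\Big\|\sigma^\nu\Big(\sum_{j=0}^3B_j\delta_jV+\E V\Big)\Big\|\le C(M),\qquad
(V_2,\tau^{-1}V_1,0,\dots,0)=\D^{\alpha-\iota_1}\E W .
\end{equation}

\noindent{\bf $\bullet$ Case $\alpha_1>0$ and $\nu>0$.}\quad
Since $\langle\alpha-\iota_1\rangle-(k-1)=\nu-1$, it follows from \eqref{sbp3},
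\eqref{normal}, and \eqref{Veq2} that $|(\sigma^{2\nu}\E V,V)|\le C(M)$. Testing
\eqref{Veq2} with $\sigma^{2\nu}V$ and using \eqref{sbp1}, we find
$\frac{\mathrm d}{\mathrm dt}(\sigma^{2\nu}B_0V,V)\le C(M)$. Hence
\begin{equation}\label{case2}
\|\sigma^\nu V(t)\|^2\le C_0+C(M)t .
\end{equation}

\noindent{\bf $\bullet$ Case $\alpha_1>0$ and $\nu=0$.}\quad
Split $V=V_{\rm nc}+V_{\rm c}$ with $V_{\rm nc}:=(V_1,V_2,0,\dots,0)$. Now
$\langle\alpha-\iota_1\rangle\le k-2$, so \eqref{normal} and \eqref{Veq2} give
\[
\sum_{j=0,2,3}\|\p_jV_{\rm nc}\|+\|\sigma\p_1^+V_{\rm nc}\|\le C(M).
\]
The bound on $\p_tV_{\rm nc}$ yields \eqref{case2} for $V_{\rm nc}$. As $|B_1|\le K\sigma$,
we also get $\|\sum B_j\delta_jV_{\rm c}+\E V\|\le C(M)$. Test this with $V_{\rm c}$. Since
$\E V\cdot V_{\rm c}=0$, \eqref{sbp1} gives
$\frac{\mathrm d}{\mathrm dt}(B_0V_{\rm c},V_{\rm c})\le C(M)$. So \eqref{case2} holds in this
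case as well.

\medskip
Summing \eqref{case1} and \eqref{case2} over $\alpha$ proves \eqref{goal}. Take
$M:=C_0+2$ and $T\le T(M)$ with $C(M)T\le1$. Then $\mathcal I\le M$ on
$[0,t_*]\subset[0,T]$ implies $\mathcal I\le M-1$ and $z\in\mathcal K$ there. Since
$\mathcal I$ is continuous and controls the $\mathcal X^k$ norm, Lemma \ref{lem:ode}
extends the solution to $[0,T]$ with these bounds.
\end{proof}

\subsection{Proof of Existence}

Let $(W^\eps,\varphi^\eps)$ be the solutions given by Proposition \ref{pro:uniform}, with
$W^\eps$ interpolated linearly between the nodes. The functions $\D^\beta W^\eps$ with
$|\beta|\le1$ and $\D^\beta\varphi^\eps$ with $|\beta|\le2$ are uniformly bounded and
uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ they
converge locally uniformly on $[0,T]\times\overline\varOmega$ to the corresponding
derivatives of some $W\in C^1$ and $\varphi\in C^2$. The limit has the prescribed
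initial values and satisfies $z\in\mathcal K$.

The first equation in \eqref{scheme} shows that $\E W^\eps$ is uniformly bounded. In
particular $q^\eps|_{-\eps}-q^\eps|_0=O(\eps)$. Since $f,g\to0$, we can pass to the limit
pointwise in \eqref{scheme} and obtain \eqref{NP2}.

For $|\alpha|\le\lfloor k/2\rfloor$ we have $\langle\alpha\rangle\le k$. So
$\D^\alpha(W^\eps-\bar U)$ is bounded in $L^\infty(0,T;L^2(\varOmega))$, and it converges in
distributions to the corresponding derivative of $W-\bar U$. Hence
$W-\bar U\in H^{\lfloor k/2\rfloor}([0,T]\times\varOmega)$. In the same way
$(\varphi,\D_{x'}\varphi)\in H^k([0,T]\times\mathbb R^2)$. Thus
$U:=W+\chi\Gamma(W)\D_{x'}\varphi$ and $\varphi$ solve \eqref{NP} and have the regularity
asserted in Theorem \ref{thm:main}.

\subsection{Proof of Uniqueness}

Now $\eps=0$. Consider two solutions in $H^5\times H^5$ with the same data, and write them
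as solutions $(W,\varphi)$ and $(\mathring W,\mathring\varphi)$ of \eqref{NP2}. By Sobolev
embedding, the associated functions $z$ and $\mathring z$ have bounded derivatives up to
order two and tend to $\bar z$ at infinity. Their values therefore lie in a compact
admissible set. By Lemma \ref{lem:h}, $\p_th+v'\cdot\D_{x'}h+c_1h=0$ on $\varSigma$.
So $h|_0=0$ and $B_1(z)|_0=0$.

Put $V:=W-\mathring W$ and $\psi:=\varphi-\mathring\varphi$, and subtract the equations:
\[
\sum_{j=0}^3\bm B_j(z)\p_j(y-\mathring y)+\E V
=b(\mathring z)-b(z)+\sum_{j=0}^3\big(\bm B_j(\mathring z)-\bm B_j(z)\big)\p_j\mathring y .
\]
By \eqref{Bdef}, the right side equals $\chi\,\p_t\psi\,B_0(z)r+F$, where
\[
r:=\frac{\p_1\mathring W+\Gamma(W)\p_1\mathring\xi}{1+\chi'\varphi},\qquad
\|F\|\le C\big(\|V\|+\|(\psi,\D_{x'}\psi)\|_\varSigma\big).
\]
On $\varSigma$ we have $V_2=\p_t\psi$ and $V_1=\D_{x'}\cdot(\bm a\,\D_{x'}\psi)$, with
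\[
\bm a:=\mathfrak s\int_0^1\mathfrak f'\big(\D_{x'}\mathring\varphi+s\D_{x'}\psi\big)\d s .
\]
This is problem \eqref{LP} with $G=0$, $g=0$, and zero initial data, and \eqref{hyp} holds
for some $K$. Theorem \ref{thm:linear} gives $\mathfrak e(t)\le C\int_0^t\mathfrak e$, so
$V=0$ and $\psi=0$ by Gr\"onwall's inequality. This finishes the proof of
Theorem \ref{thm:main}.\qed

\end{document}
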